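\documentclass[11pt,a4paper]{article}
\usepackage[left=2.2cm,right=2.2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\WW}{\mathbb{W}}

\begin{document}

\title{\bf Hardness of Minimal RLC Network Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimal realization problem of passive network synthesis asks for a two-terminal network of resistors, inductors, and capacitors, without transformers, that has a prescribed admittance and as few energy storage elements as possible. This problem is shown to be NP-hard. It is already NP-hard to decide whether a positive-real function of degree $n$ can be realized with $n$ storage elements. More precisely, for every $\theta>0$, it is NP-hard to distinguish the functions that have a series-parallel realization with $n$ storage elements from those for which every network, with any graph and any number of resistors, needs at least $n+n^{1-\theta}$. The proof rests on a unique identification theorem: certain narrow-band admittances of degree six determine part of the internal wiring of all their minimal realizations. Several such admittances, placed at separate frequency scales, impose on one resistor network a list of conditions that encodes Subset Sum.
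\end{abstract}

\tableofcontents

\section*{Glossary of main symbols}
\begin{tabular}{ll}
$\deg Y$, $\st(Y)$ & McMillan degree of $Y$; least number of storage elements that realize $Y$\\
$+$, $-$ & Terminals of a network\\
$g_{xy}$ & Conductances of a resistor network reduced to a set of vertices\\
$\WW$ & Weight of a set of walks from $+$ to $-$\\
$\mathsf G,\mathsf N,\mathsf Z$ & Blocks of the hybrid matrix \eqref{hybrid}\\
$y$, $w$ & A probe and its weight (Definition \ref{probe})\\
$\tau$, $\eps$ & Detuning and bandwidth of a probe\\
$D$, $S_*$, $\bv_*$, $f_\tau$ & Narrow-band limit of a probe, see \eqref{baseband}\\
$T$ & Parameter that separates the frequency scales
\end{tabular}

\section{Introduction}

Passive network synthesis is one of the oldest parts of realization theory. Foster \cite{Foster} described the admittances of lossless circuits, and Brune \cite{Brune} proved that the admittances of passive circuits with transformers are exactly the rational positive-real functions. In both cases the number of energy storage elements can be taken equal to the McMillan degree. Bott and Duffin \cite{BD} then showed that resistors, inductors, and capacitors suffice, but their networks contain many more storage elements than the degree. How many a given function really needs has been an open question since then. It regained practical interest with the inerter \cite{Smith}, which turns every RLC circuit into a mechanism of dampers, springs, and inerters, and Kalman \cite{Kalman} put the minimality of RLC networks forward as a basic unsolved problem of system theory.

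The available answers concern low degrees. Realizability with two storage elements is understood through Ladenheim's catalogue, Reichert's theorem, and the work of Jiang and Smith (see \cite{JS,MS} and references therein). Hughes and Smith \cite{HS} proved that the Bott--Duffin networks are minimal among series-parallel networks for biquadratic minimum functions. Hughes \cite{H17} proved that almost all of these functions need five storage elements in any network, and in \cite{H20} he described the functions that series-parallel networks realize with three. Further classes of degree two and three are treated in \cite{CWLC,WC}, and a notion of genericity for networks of any size is studied in \cite{HMS}. The low-degree results rely on classifications of small graphs, and it was not known whether some efficient criterion could replace them in general degree. We are aware of no earlier hardness result for this problem.

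This paper departs from those works in two respects. The degree is unbounded, and no graphs are enumerated. We prove that {\it computing the least number of storage elements is NP-hard}, so that an efficient general criterion does not exist unless $\mathrm P=\mathrm{NP}$. The difficulty lies in the lower bound, which has to hold for every graph. Its only input is one scalar function, whereas the resistors that surround $n$ storage elements carry of the order of $n^2$ parameters.

We overcome this with an idea from the identification of linear port-Hamiltonian systems by Ortega and Yin \cite{OY}. They use Williamson's normal form \cite{Williamson} to turn a lossless system into independent oscillators. They then show that, if the system is controllable and observable, the frequencies are distinct and the input-output behavior fixes the normal form up to permutations and rotations of the individual oscillators. We apply this principle to weakly damped circuits, in which the oscillators turn out to be physical inductor-capacitor pairs. Identifying the oscillators then locates vertices of the graph.

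The paper is organized as follows. Section \ref{prelim} collects classical facts about networks. In Section \ref{ident} we introduce functions of degree six that we call probes, and we show in Theorem \ref{rigid} that every minimal realization of a probe contains, approximately, a separate branch of prescribed conductance. In Section \ref{scales} we add up probes that act at very different frequencies. In a minimal realization they all act on the same resistors, and their branches fit together precisely when an instance of Subset Sum is solvable. Section \ref{complexity} contains the main result, Theorem \ref{main}, and discusses its scope. The proofs are given in the appendices.

\section{Preliminaries}\label{prelim}

This section fixes the terminology and recalls the tools that are used later on.

\subsection{RLC networks and minimal realizations}\label{rlc}

An {\it RLC network} is a finite multigraph with two distinct terminals $+$ and $-$, joined by a path, in which every edge is a resistor, an inductor, or a capacitor. These edges have admittances $g$, $1/(Ls)$, and $Cs$, with $g,L,C>0$. Inductors and capacitors are the {\it storage elements}, and $L$ and $C$ are their {\it values}. The {\it port} is an auxiliary edge between the terminals. The {\it admittance} $Y(s)$ of the network is the current drawn under a unit voltage at the port, and $1/Y$ is its impedance. Components that miss the terminals play no role. The function $Y$ is {\it positive-real}, that is, real rational, and analytic with $\Re Y\ge0$ in $\Re s>0$. We write $\st(Y)$ for the least number of storage elements in an RLC network with admittance $Y$.

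By Kirchhoff's formula, $Y$ is the weighted count of the spanning trees of the graph, divided by the same count with the terminals identified. Multiply both counts by the product of all the $Ls$. Each tree then contributes a monomial whose degree is the number of capacitors in it plus the number of inductors outside it. Hence $\deg Y\le\st(Y)$. Moreover, if $Y$ has as many finite poles as the network has storage elements, then there is a {\it proper tree}: a spanning tree that contains the port and all the capacitors, and no inductor.

A storage element is put in its {\it high state} by contracting it if it is a capacitor and deleting it if it is an inductor. The opposite operations give its {\it low state}. The high (low) state of a network is the resistor network obtained by doing this to all its storage elements.

\subsection{Resistor networks}\label{res}

We refer to \cite[Chapter 2]{LP} for the background. Let $\Sigma$ be a set of vertices in a resistor network. The least dissipation of a potential with prescribed values $\phi$ on $\Sigma$ has the form $\sum_{\{x,y\}\subset\Sigma}g_{xy}(\phi_x-\phi_y)^2$. The numbers $g_{xy}\ge0$ are the {\it reduced conductances} on $\Sigma$. Reducing to the terminals and the ends of the storage elements, we may always assume that a network with $n$ storage elements has at most $2n+2$ vertices and no parallel resistors.

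Two estimates will be needed.
\begin{description}
\item[(R1)] Deleting edges of total conductance $\delta$ changes each $g_{xy}$ by at most $\delta$. Indeed, for $\phi\in\{0,1\}^\Sigma$ the minimizing potential can be taken with values in $[0,1]$, so the least dissipation drops by at most $\delta$, and one polarizes.
\item[(R2)] Contracting edges of total resistance $\delta$ lowers an effective resistance by at most $\delta$. Indeed, the unit current flow of the contracted network lifts to a flow that is at most $1$ on each contracted edge, and Thomson's principle applies.
\end{description}

In a connected network, the {\it weight} of a walk is the product of the conductances of its steps, divided by the product of the total conductances at its interior vertices. It is invariant under reversal. The number $g_{xy}$ is the total weight of the walks from $x$ to $y$ with no interior vertex in $\Sigma$. A {\it crossing} is a walk from $+$ to $-$ with no terminal in its interior, and $\WW$ denotes the weight of a set of crossings. The weight of all the crossings is thus the conductance between the terminals.

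\subsection{The port-Hamiltonian form of a network}

Consider a network with a proper tree. Let $0$ denote the port, $\mathcal C$ the capacitors, and $\mathcal L$ the inductors, and put $\mathcal V=\{0\}\cup\mathcal C$. Following the reactance extraction method \cite{YT}, we replace the edges in $\mathcal V$ by voltage sources and those in $\mathcal L$ by current sources. The voltages $u$ and the currents $\iota$ that they deliver to the resistors satisfy
\begin{equation}\label{hybrid}
\begin{bmatrix}\iota_{\mathcal V}\\ u_{\mathcal L}\end{bmatrix}
=\begin{bmatrix}\mathsf G&\mathsf N\\-\mathsf N^T&\mathsf Z\end{bmatrix}
\begin{bmatrix}u_{\mathcal V}\\ \iota_{\mathcal L}\end{bmatrix},
\end{equation}
where $\mathsf G$ and $\mathsf Z$ are symmetric and positive semidefinite. For $c,c'\in\mathcal C$ and $l,l'\in\mathcal L$ put
\[
G_{cc'}=\frac{\mathsf G_{cc'}}{\sqrt{C_cC_{c'}}},\quad
N_{cl}=\frac{\mathsf N_{cl}}{\sqrt{C_cL_l}},\quad
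Z_{ll'}=\frac{\mathsf Z_{ll'}}{\sqrt{L_lL_{l'}}},\quad
\beta_c=\frac{\mathsf G_{0c}}{\sqrt{C_c}},\quad
\alpha_l=\frac{\mathsf N_{0l}}{\sqrt{L_l}}.
\]
In the corresponding coordinates the network is a dissipative port-Hamiltonian system whose energy is half the squared norm, and
\begin{equation}\label{state}
Y(s)=\mathsf G_{00}-\begin{bmatrix}\beta\\ \alpha\end{bmatrix}^T(s+A)^{-1}\begin{bmatrix}\beta\\-\alpha\end{bmatrix},
\qquad A=\begin{bmatrix}G&N\\-N^T&Z\end{bmatrix}.
\end{equation}
The absence of transformers gives the following inequalities. They are forms of the classical no-amplification and paramountcy conditions \cite{Cederbaum}, and a proof is included for completeness.

\begin{lemma}\label{nogain}
For all $c,c'\in\mathcal V$ and $l,l'\in\mathcal L$:
\begin{description}
\item[(i)] $|\mathsf G_{cc'}|\le\mathsf G_{cc}$ and $|\mathsf Z_{ll'}|\le\mathsf Z_{ll}$;
\item[(ii)] $|\mathsf N_{cl}|\le\mathsf N_{cl}^2+\mathsf G_{cc}\mathsf Z_{ll}$;
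\item[(iii)] every minor of $\mathsf N$ has absolute value at most $1$.
\end{description}
\end{lemma}

\subsection{Effective choice of small parameters}

Some of our arguments use compactness. The following standard consequence of quantifier elimination makes them quantitative. We apply it only to statements with a bounded number of real variables.

\begin{lemma}\label{effective}
Let $\mathcal F(\mathbf x,\delta)$ be a first-order formula over the ordered field $\mathbb R$ with integer coefficients. There is a constant $c$ with the following property. If the entries of $\mathbf x$ are rational, with numerators and denominators bounded by $H\ge2$, then $\mathcal F(\mathbf x,\delta)$ has the same truth value for all $0<\delta\le H^{-c}$.
\end{lemma}

\section{Unique identification of narrow-band networks}\label{ident}

In this section we construct admittances that reveal part of the wiring of their minimal realizations. We start from a chain of three resistors, each of them shunted by a series resonator.

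\begin{definition}\label{probe}
Let $R=(R_1,R_2,R_3)^T$ have positive entries, with $w:=1/(R_1+R_2+R_3)<1$. Put $\mu=3+2/(w^2\min_lR_l)$ and $d_l=\mu^{l-1}$. For $\tau,\eps>0$, the {\it probe} with parameters $(R,\tau,\eps)$ and {\it weight} $w$ is
\[
y(s)=\Big(\sum_{l=1}^3\frac{R_l\zeta_l(s)}{1+\zeta_l(s)}\Big)^{-1}-w,
\qquad \zeta_l(s)=\frac{s+s^{-1}}{2\eps d_l}+\tau s+\eps .
\]
\end{definition}

Thus $w+y$ is the admittance of the chain, when the resonators have impedances $R_l\zeta_l$. Clearly $y(0)=y(\infty)=0$. The Sherman--Morrison formula gives
\begin{equation}\label{SM}
y=w^2R^T\big(\diag(R_l\zeta_l)+\mathsf Z_*\big)^{-1}R,\qquad \mathsf Z_*:=\diag(R_l)-wRR^T\ge0,
\end{equation}
so $y$ itself is positive-real. We also have $1/(w+y)=\sum_l(R_l+z_l)$, with $z_l:=-R_l/(1+\zeta_l)$. The poles of $z_l$ are $i-\eps d_l(1+i\tau)+o(\eps)$ and its conjugate. We always take $\eps$ so small that these six poles are distinct and nonreal, and hence $\deg y=6$.

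As $\eps\to0$ we have $\zeta_l(i+\eps p)\to p/d_l+i\tau$, and $y(i+\eps p)$ converges to
\begin{equation}\label{baseband}
f_\tau(p)=\Big(\frac1w-\sum_{l=1}^3\frac{R_ld_l}{p+d_l(1+i\tau)}\Big)^{-1}-w
=\bv_*^T(p+S_*+i\tau D)^{-1}\bv_*,
\end{equation}
where $D=\diag(d_l)$, $\bv_*=w(\sqrt{d_lR_l})_{l=1}^3$, and $S_*=D-\bv_*\bv_*^T/w$. The function $f_\tau$ has degree three for every $\tau\ge0$. The matrix $S_*$ is positive semidefinite, with kernel spanned by $D^{-1}\bv_*$.

The next definition lists properties that the narrow-band limit of any competing network will be shown to have.

\begin{definition}
A quadruple $(S,\Delta,\bv,P)$ is {\it admissible} if $S\ge0$ and $\Delta$ are real symmetric $3\times3$ matrices, $\bv\in\mathbb C^3$, $P$ is a diagonal projection, and
\[
PS=SP,\qquad P\bv=\Re\bv,\qquad P\Delta P\text{ is diagonal},\qquad \|\Im\bv\|^2\le\tr S.
\]
Its transfer function is $\bv^T(p+S+i\Delta)^{-1}\bv$.
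\end{definition}

\begin{proposition}[{\bf Unique identification in the narrow-band limit}]\label{unique}
Fix $R$. For all sufficiently small $\tau>0$, every admissible quadruple with transfer function $f_\tau$ has $P=\mathbb I$ and, after a signed permutation of the coordinates, $(S,\Delta,\bv)=(S_*,\tau D,\bv_*)$.
\end{proposition}

\begin{remark}[{\bf Relation with the lossless case}]
This is a damped counterpart of the identification results in \cite[Section 4]{OY}. In the limit the three frequencies of the network coincide, so Williamson's normal form is only determined up to the unitary group. The distinct detunings $\tau d_l$ play the part of the non-resonance condition of \cite{OY}, and reciprocity cuts the remaining rotations down to signs. Damping brings an ambiguity that lossless systems do not have. It is removed by the equality $\Re f_\tau(0)=0$, in the spirit of the use of minimum frequencies in \cite{HS,H17}. The proposition fails for $\tau=0$, since $S_*$ can then be diagonalized.
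\end{remark}

We now translate this statement into one about graphs.

\begin{definition}\label{marked}
A network with three inductors and three capacitors is {\it $(R,\gamma)$-marked} if the following conditions hold.
\begin{description}
\item[(M1)] The resistors present a conductance at most $\gamma$ between the ends of each capacitor, when the port and the other capacitors are contracted and the inductors are deleted. The same holds with capacitors and inductors exchanged.
\item[(M2)] In the high state there are two ends of inductors $a,b$ such that $+,a,b,-$ are distinct and, for some permutation $\pi$, the reduced conductances on these vertices are within $\gamma$ of the values
\[
g_{+a}=\frac1{R_{\pi(1)}},\quad g_{ab}=\frac1{R_{\pi(2)}},\quad g_{b-}=\frac1{R_{\pi(3)}},\quad g_{+-}=1-w,\quad g_{+b}=g_{a-}=0.
\]
\end{description}
\end{definition}

\begin{theorem}[{\bf Rigidity of probes}]\label{rigid}
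Fix $R$ and $\gamma>0$. Let $\tau$, then $\eps$, and then $\eta$ be sufficiently small and positive. Suppose that an RLC network has at most six storage elements and that its admittance is within $\eta$ of $1+y$ at $s=1,2,\dots,13$. Then it has three inductors and three capacitors, and it is $(R,\gamma)$-marked.
\end{theorem}

Although they are rigid, probes tolerate small perturbations. Let $f$ be strictly proper of degree $q$. We say that $\tilde f$ is {\it $\delta$-close} to $f$ if it is real rational and strictly proper, $\deg\tilde f\le q$, and the coefficients of $s^{-1},\dots,s^{-2q}$ in the expansions of $f$ and $\tilde f$ at infinity differ by at most $\delta$. The $q\times q$ Hankel matrix of $f$ is invertible, so the numerator and the monic denominator of $\tilde f$ tend to those of $f$ as $\delta\to0$. A {\it cell} is a series-parallel network with two storage elements and at most three resistors.

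\begin{proposition}\label{open}
Fix a probe.
\begin{description}
\item[(i)] If $g>0$ and $\tilde q$ is sufficiently close to $1/(R_l\zeta_l)$, then $g+\tilde q$ is the admittance of a cell.
\item[(ii)] If $\tilde z$ is sufficiently close to $z_1+z_2+z_3$, then $\tilde z=\tilde z_1+\tilde z_2+\tilde z_3$, where $\tilde z_l$ is as close to $z_l$ as we wish and $R_l+\tilde z_l$ is the impedance of a cell.
\item[(iii)] If $\tilde y$ is sufficiently close to $y$, then $w+\tilde y$ is the admittance of three cells in series.
\end{description}
\end{proposition}

\section{Admittances with several frequency scales}\label{scales}

In this section we encode Subset Sum in a sum of probes. An instance consists of distinct positive integers $W_1,\dots,W_k$, $k\ge2$, with sum $W$, and an integer $0<W_0<W$. It is {\it solvable} if $W_0=\sum_{j\in I}W_j$ for some $I\subset\{1,\dots,k\}$. Deciding this is NP-complete; the usual reduction from Exact Cover \cite{Karp} produces distinct integers. We put $w_j=W_j/W$.

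\subsection{The construction}\label{construction}

Let $r\ge1$ be an integer. A quantity is {\it tame} if it is at most $2^{\mathcal P}$, where $\mathcal P$ is a fixed polynomial in $r$ and the length of the instance. Put
\[
V=12k+14,\qquad e=\frac1{10k^2W},\qquad\gamma=\frac{e^2}{V^3}.
\]
We choose rational parameters in the following order.
\begin{enumerate}
\item For $1\le j\le k$, let $y_j$ be a probe with $R_1=R_2=R_3=1/(3w_j)$ for which Theorem \ref{rigid} holds with this $\gamma$.
\item Let $\delta_0\le1$ be such that Proposition \ref{open} (iii) applies to all functions that are $\delta_0$-close to one of $y_1,\dots,y_k$. Let $K\ge2$ be such that $|y_j(s)|\le w_0/8$ for $1\le j\le k$ whenever $|s|\ge K$ or $|s|\le1/K$. Put $\rho=\delta_0/(40K^{12})$.
\item Let $y_0$ be a probe with $R=(\rho,\rho,1/w_0-2\rho)^T$ for which Theorem \ref{rigid} holds with the same $\gamma$. Let $\eta\le1/20$ be a tolerance that is valid in that theorem for all of $y_0,\dots,y_k$.
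\item Let $T=2^{\mathcal P}$, for a fixed polynomial $\mathcal P$ that is large enough for the estimates below.
\end{enumerate}
The probe $y_j$ has weight $w_j$. Networks with at most six storage elements reduce to finitely many graphs, so each requirement in steps 1--3 is a fixed first-order condition on the parameters of a single probe. The number of successive choices is bounded. By Lemma \ref{effective}, all the parameters can be computed in polynomial time and have tame numerators and denominators.

In this section and in the proofs of its results, the constants in $O(\cdot)$ are tame and independent of $T$. In particular, $y_j(s)=O(\min(|s|,|s|^{-1}))$ outside an annulus $1/K'<|s|<K'$ with $K'$ tame and independent of $T$. Define
\begin{equation}\label{target}
\Phi(s)=1+\sum_{j=0}^ky_j\Big(\frac s{T^{2j}}\Big),\qquad
\frac1{\Psi(s)}=\frac1{T^2s}+\frac s{T^{2k+2}}+\frac1{\Phi(s)},\qquad
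Y(s)=\sum_{h=0}^{r-1}\Psi\Big(\frac s{T^{2h(k+3)}}\Big).
\end{equation}
All three functions are positive-real. The function $\Phi$ encodes the instance, $\Psi$ confines it to a band of frequencies, and $Y$ repeats it in $r$ disjoint bands. The terms of $\Phi$ have disjoint poles, so $\deg\Phi=6k+6$ and $\deg\Psi=6k+8$. The poles of $\Psi$ lie in $T^{-3}<|s|<T^{2k+3}$, because elsewhere one of the first two terms of $1/\Psi$ dominates. Hence
\[
\deg Y=r(6k+8).
\]

\subsection{Solvable instances}

If $w_0=\sum_{j\in I}w_j$, then the chains of the probes $y_j$, $j\in I$, can be connected in parallel and used in place of almost all of the middle conductance in the chain of $y_0$. The probes then interact slightly, and Proposition \ref{open} allows us to correct this error exactly.

\begin{proposition}\label{yes}
If the instance is solvable, then $\Phi$ is the admittance of a series-parallel connection of $3(k+1)$ cells.
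\end{proposition}

\subsection{Unsolvable instances}

When $g_{+b}=g_{a-}=0$ in (M2), the vertices $a$ and $b$ lie in a branch that meets the rest of the network only at the terminals. The following inequality is a stable version of this fact.

\begin{lemma}\label{dichotomy}
Let $+,a,b,-$ be distinct vertices of a connected resistor network, with reduced conductances $g$. Let $x$ be a vertex other than a terminal, and let $c(x)$ be the effective conductance between $x$ and $\{+,-\}$. If $\mathcal A$ is the set of crossings that visit $a$ or $b$, and $\mathcal E$ is the set of those that visit $x$, then
\[
\WW(\mathcal E\cap\mathcal A)\,\WW(\mathcal E\setminus\mathcal A)\le c(x)\,(g_{+b}+g_{a-}).
\]
\end{lemma}

The lemma forces the branches of $y_1,\dots,y_k$ to be almost disjoint, and each of them to lie almost inside or almost outside the branch of $y_0$. This leads to the lower bound. The {\it sample points} are the numbers $mT^{2j}$, with integers $1\le m\le13$ and $-1\le j\le r(k+3)-2$.

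\begin{proposition}\label{no}
If the instance is unsolvable, then every RLC network whose admittance is within $\eta/2$ of $Y$ at the sample points has at least $r(6k+9)$ storage elements.
\end{proposition}

\section{Complexity of the minimal realization problem}\label{complexity}

We can now state the main result. Rational functions are given by the lists of their coefficients, written in binary.

\begin{theorem}\label{main}
For every $\theta>0$ there is a polynomial-time algorithm that transforms an instance of Subset Sum into a positive-real function $Y$ with rational coefficients such that, for $n=\deg Y$:
\begin{description}
\item[(i)] if the instance is solvable, then $Y$ is the admittance of a series-parallel RLC network with $n$ storage elements and at most $3n/2$ resistors;
\item[(ii)] if the instance is unsolvable, then $\st(Y)\ge n+n^{1-\theta}$.
\end{description}
In particular, it is NP-hard to decide whether $\st(Y)=\deg Y$, and hence to compute $\st(Y)$.
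\end{theorem}

\begin{remark}[{\bf Other classes of networks}]
Part (i) uses only series-parallel networks, while part (ii) allows all graphs. The hardness therefore holds for every class in between, such as the planar networks. It holds for impedances by taking reciprocals, and for the number of springs and inerters in a mechanism by the analogy in \cite{Smith}.
\end{remark}

\begin{remark}[{\bf Realizability criteria}]
Unless $\mathrm P=\mathrm{NP}$, the low-degree criteria in \cite{JS,MS,H20} have no extension to all degrees that can be evaluated in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, the inequality $\st(Y)>\deg Y$ does not even admit short, efficiently verifiable certificates in general.
\end{remark}

\begin{remark}[{\bf Learning from samples}]
Proposition \ref{no} uses only $13r(k+3)$ values of $Y$, and only up to a tolerance. It is therefore also NP-hard to find an RLC model with the fewest storage elements that fits given samples to a given accuracy.
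\end{remark}

\begin{remark}[{\bf Scope}]
The theorem counts storage elements, as in \cite{HS,H17,H20}. It does not determine the complexity of minimizing the total number of elements. The coefficients of $Y$ have polynomially many digits but are exponentially large, so we do not claim NP-hardness in the strong sense. The gap in (ii) is additive and does not exclude approximation within a constant factor.
\end{remark}

\section{Conclusions}

We have shown that the minimal realization problem for RLC networks is NP-hard, in contrast with the problem for networks with transformers, whose answer is always the McMillan degree. The reason is that a minimal network has no storage elements to spare for rearranging its resistors between one frequency band and the next. Unique identification turns the behavior in each band into a condition on these resistors, and satisfying all the conditions at once is a combinatorial problem. The total number of elements, and approximation within a constant factor, remain to be studied.

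\begin{thebibliography}{99}
\small
\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy. {\it Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.
\bibitem{BD} R.~Bott and R.~J.~Duffin. Impedance synthesis without use of transformers. {\it J. Appl. Phys.}, 20:816, 1949.
\bibitem{Brune} O.~Brune. Synthesis of a finite two-terminal network whose driving-point impedance is a prescribed function of frequency. {\it J. Math. and Phys.}, 10:191--236, 1931.
\bibitem{Cederbaum} I.~Cederbaum. Conditions for the impedance and admittance matrices of $n$-ports without ideal transformers. {\it Proc. IEE, Part C}, 105, 1958.
\bibitem{CWLC} M.~Z.~Q.~Chen, K.~Wang, C.~Li, and G.~Chen. Realization of biquadratic impedance as five-element bridge networks. arXiv:1706.01693.
\bibitem{Foster} R.~M.~Foster. A reactance theorem. {\it Bell Syst. Tech. J.}, 3:259--267, 1924.
\bibitem{H17} T.~H.~Hughes. Why RLC realizations of certain impedances need many more energy storage elements than expected. {\it IEEE Trans. Automat. Control}, 62(9):4333--4346, 2017.
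\bibitem{H20} T.~H.~Hughes. Minimal series-parallel network realizations of bicubic impedances. arXiv:1804.01493.
\bibitem{HMS} T.~H.~Hughes, A.~Morelli, and M.~C.~Smith. On a concept of genericity for RLC networks. In {\it Proc. MTNS}, 2018.
\bibitem{HS} T.~H.~Hughes and M.~C.~Smith. On the minimality and uniqueness of the Bott--Duffin realization procedure. {\it IEEE Trans. Automat. Control}, 59(7), 2014.
\bibitem{JS} J.~Z.~Jiang and M.~C.~Smith. Regular positive-real functions and five-element network synthesis for electrical and mechanical networks. {\it IEEE Trans. Automat. Control}, 56(6), 2011.
\bibitem{Kalman} R.~E.~Kalman. Old and new directions of research in system theory. In {\it Perspectives in Mathematical System Theory, Control, and Signal Processing}. Springer, 2010.
\bibitem{Karp} R.~M.~Karp. Reducibility among combinatorial problems. In {\it Complexity of Computer Computations}. Plenum, 1972.
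\bibitem{LP} R.~Lyons and Y.~Peres. {\it Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MS} A.~Morelli and M.~C.~Smith. {\it Passive Network Synthesis: An Approach to Classification}. SIAM, 2019.
\bibitem{OY} J.-P.~Ortega and D.~Yin. Learnability of linear port-Hamiltonian systems. arXiv:2303.15779.
\bibitem{Smith} M.~C.~Smith. Synthesis of mechanical networks: the inerter. {\it IEEE Trans. Automat. Control}, 47(10), 2002.
\bibitem{Williamson} J.~Williamson. On the algebraic problem concerning the normal forms of linear dynamical systems. {\it Amer. J. Math.}, 58:141--163, 1936.
\bibitem{YT} D.~C.~Youla and P.~Tissi. $n$-port synthesis via reactance extraction, Part I. {\it IEEE Int. Convention Record}, 1966.
\end{thebibliography}

\section{Appendices}

\subsection{Proof of Lemma \ref{nogain}}

Suppose that a single source drives a network of resistors and short circuits, and that the short circuits form a forest. The current has no directed cycle, so it is a superposition of flows along paths, and no edge carries more current than the source. By the maximum principle, no voltage exceeds that of the source. This proves (i).

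If $\mathsf Z_{ll}=0$, the ends of $l$ are joined by a path in $\mathcal V$. Then $\mathsf N_{cl}\in\{0,\pm1\}$ and (ii) holds. Otherwise $\mathcal V\cup\{l\}$ is a forest. Set $u_c=\mathsf Z_{ll}$, $\iota_l=\mathsf N_{cl}$, and all the other sources to zero. Then $u_l=0$, so $l$ acts as a short circuit, and $|\iota_l|\le|\iota_c|=\mathsf G_{cc}\mathsf Z_{ll}+\mathsf N_{cl}^2$.

For (iii), let $B$ be the set of resistors in a proper tree, and let $Q$ be the fundamental cut matrix of that tree. It is totally unimodular, and the edge voltages are $Q^T$ times the tree voltages. Put $\Omega=\sum_fg_fQ_fQ_f^T$, where $Q_f$ runs over the columns of the resistors. For $\iota_{\mathcal L}=0$ the voltages on $B$ are $-\Omega_{B,B}^{-1}\Omega_{B,\mathcal V}u_{\mathcal V}$. By the Schur complement and Cauchy--Binet formulas, the minor of $\mathsf N$ with rows $I$ and columns $J$ is, up to sign,
\[
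\frac1{\det\Omega_{B,B}}\det\begin{bmatrix}Q_{I,J}^T&Q_{B,J}^T\\ \Omega_{B,I}&\Omega_{B,B}\end{bmatrix}
=\frac{\sum_F\big(\prod_{f\in F}g_f\big)\det Q_{B,F}\,\det Q_{I\cup B,J\cup F}}{\sum_F\big(\prod_{f\in F}g_f\big)(\det Q_{B,F})^2}.
\]
Here $F$ runs over the sets of $|B|$ resistors. All the determinants on the right are $0$ or $\pm1$, and (iii) follows.

\subsection{Proof of Lemma \ref{effective}}

By quantifier elimination \cite{BPR}, the truth of $\mathcal F$ depends only on the signs of finitely many fixed integer polynomials in $(\mathbf x,\delta)$. Substitute $\mathbf x$ and clear denominators. We obtain polynomials in $\delta$ with integer coefficients bounded by $H^{c'}$, for a constant $c'$. Those that do not vanish identically have no roots in $0<\delta<1/(1+H^{c'})$, by Cauchy's bound.

\subsection{Proof of Proposition \ref{unique}}

Let $\tau\ge0$, and consider an admissible quadruple with transfer function $f_\tau$. Put $M=S+i\Delta$ and $M_*=S_*+i\tau D$. Since $\deg f_\tau=3$, both realizations are controllable and observable. Hence there is a unique invertible $Q$ with $M=QM_*Q^{-1}$, $\bv=Q\bv_*$, and $\bv^TQ=\bv_*^T$. The matrix $Q^{-T}$ satisfies the same equations, so $Q^TQ=\mathbb I$.

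\medskip\noindent{\bf $P=\mathbb I$ when $\tau=0$.}
The vector $\bv_*$ is cyclic for $S_*$. So $S_*$ has simple eigenvalues $0<\sigma_1<\sigma_2$, and the coordinates $v_0,v_1,v_2$ of $\bv_*$ in a corresponding real orthonormal eigenbasis $\mathbf e_0,\mathbf e_1,\mathbf e_2$ are nonzero. The vector $\mathbf x=Q\mathbf e_0$ spans $\ker M$. From $0=\Re(\mathbf x^*M\mathbf x)=\mathbf x^*S\mathbf x$ we get $S\mathbf x=\Delta\mathbf x=0$. Thus $\bar{\mathbf x}\in\ker M$, and $\bar{\mathbf x}=c\,\mathbf x$ with $|c|=1$. Since $\mathbf x^T\mathbf x=1$, we have $c=\|\mathbf x\|^2>0$, so $\mathbf x$ is real.

Every complex orthogonal $2\times2$ matrix is a real orthogonal matrix times a rotation by an imaginary angle. There is therefore a real orthonormal basis $\mathbf e'_0,\mathbf e'_1,\mathbf e'_2$ and a real $t$ such that
\[
Q\mathbf e_0=\mathbf e'_0,\qquad Q\mathbf e_1=\cosh t\,\mathbf e'_1-i\sinh t\,\mathbf e'_2,\qquad Q\mathbf e_2=i\sinh t\,\mathbf e'_1+\cosh t\,\mathbf e'_2 .
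\]
In this basis
\[
S=\Re(QS_*Q^T)=\diag\big(0,\ \sigma_1-(\sigma_2-\sigma_1)\sinh^2t,\ \sigma_2+(\sigma_2-\sigma_1)\sinh^2t\big).
\]
The last eigenvalue is simple, so $P\mathbf e'_2$ is $0$ or $\mathbf e'_2$. Since $P\bv=\Re\bv$, the last coordinate of $\bv$ is then purely imaginary or real. This coordinate is $v_2\cosh t-iv_1\sinh t$, and hence $t=0$. So $Q$ is real, and $\bv$ is real and cyclic for $S$. As $P$ fixes every $S^m\bv$, we conclude that $P=\mathbb I$.

\medskip\noindent{\bf $P=\mathbb I$ when $\tau$ is small.}
Otherwise there is a sequence of admissible quadruples with $\tau\to0$ and a fixed $P\ne\mathbb I$. It is bounded, because $S\ge0$ and
\[
\tr S=\tr S_*,\qquad \tr S^2-\tr\Delta^2=\Re\tr M_*^2,\qquad \|\Im\bv\|^2\le\tr S,\qquad \|\Re\bv\|^2-\|\Im\bv\|^2=\|\bv_*\|^2 .
\]
A limit point is admissible and has transfer function $f_0$, which contradicts the previous step.

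\medskip\noindent{\bf $Q$ is a signed permutation.}
Let $\tau>0$ be small. Since $P=\mathbb I$, the vector $\bv$ is real and $\Delta$ is diagonal. We have $f_\tau(0)=w/(i\tau)$, so $M$ is invertible by minimality. Put $\mathbf x=M^{-1}\bv$. Then $0=\Re(\bv^*\mathbf x)=\mathbf x^*S\mathbf x$, so $S\mathbf x=0$ and $i\Delta\mathbf x=\bv$. It follows that $\Re\mathbf x$ is annihilated by $S$ and $\Delta$, and so it is zero. On the other hand, $\mathbf x=QM_*^{-1}\bv_*=QD^{-1}\bv_*/(i\tau)$. Hence $Q$ sends the two independent real vectors $\bv_*$ and $D^{-1}\bv_*$ to real vectors. Being orthogonal, it sends their unit normal to a real unit normal of the images. Thus $Q$ is real, $S=QS_*Q^T$, and $\Delta=\tau QDQ^T$. As $\Delta$ is diagonal and the $d_l$ are distinct, $Q$ is a signed permutation matrix.

\subsection{Proof of Theorem \ref{rigid}}

Fix $\tau$ as in Proposition \ref{unique}. If the theorem fails, there is a sequence $\eps\to0$ such that, for each of its terms, counterexamples exist with arbitrarily small $\eta$.

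For fixed $\eps$, a rational function of degree at most six converges coefficientwise to $1+y$ if its values at thirteen points do. Indeed, any limit of the normalized pair formed by its numerator and denominator represents $1+y$, because a nonzero polynomial of degree at most twelve cannot have thirteen roots; and $1+y$ has degree six. We can therefore choose one counterexample for each $\eps$ whose admittance $\tilde Y$ has six finite poles, all of the form $\pm i+O(\eps)$, and satisfies
\begin{equation}\label{approx}
\tilde Y(\infty)\to1,\qquad \lim_{s\to\infty}s\big(\tilde Y(s)-\tilde Y(\infty)\big)=O(\eps),\qquad \tilde Y(i+\eps p)\to1+f_\tau(p)\quad(\Re p>0).
\end{equation}
These properties hold for $1+y$ by \eqref{SM}, \eqref{baseband}, and Hurwitz's theorem. Each of these networks has six storage elements and a proper tree, so \eqref{state} applies, and the poles of $\tilde Y$ are the eigenvalues of $-A$. We show that the networks are eventually marked. We pass to subsequences freely, and all limits and orders of magnitude refer to $\eps\to0$.

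\medskip\noindent{\bf The storage elements form three resonators.}
We have $\tr G+\tr Z=\tr A=O(\eps)$, so $G,Z=O(\eps)$. Thus $A$ differs by $O(\eps)$ from its skew-symmetric part $A_0$, which is normal. Along the segment from $A_0$ to $A$, the eigenvalues move continuously within discs of radius $O(\eps)$ around those of $A_0$. So the eigenvalues of $A_0$ are also $\pm i+O(\eps)$. In particular, $N$ is a $3\times3$ matrix. Its singular values, which are the Williamson frequencies of the lossless part, are $1+O(\eps)$. We may assume that $N$ tends to an orthogonal matrix $U$.

Put $\omega_{cl}=(C_cL_l)^{-1/2}$. Lemma \ref{nogain} gives
\begin{equation}\label{pair}
|N_{cl}|\le\omega_{cl},\qquad |N_{cl}|\,\omega_{cl}\le N_{cl}^2+O(\eps^2).
\end{equation}
Number the capacitors and the inductors so that $U_{ll}\ne0$ for $l=1,2,3$. Then $\omega_{ll}\to|U_{ll}|$ by \eqref{pair}. Part (iii) of the lemma gives $|\det N|\le\prod_l\omega_{ll}$, and therefore $\prod_l|U_{ll}|\ge1$. After reorienting capacitors, $U=\mathbb I$ and $C_lL_l\to1$.

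If $c\ne l$ and $L_c/L_l$ is bounded below, then so is $\omega_{cl}$, and \eqref{pair} yields
\begin{equation}\label{off}
N_{cl}=O(\eps^2).
\end{equation}
This applies to at least one entry in each symmetric pair of off-diagonal entries of $X=N-\mathbb I$. Since $N^TN=\mathbb I+O(\eps)$, we also have $X+X^T=O(\eps+\|X\|^2)$. As $X\to0$, we conclude that $X=O(\eps)$.

\medskip\noindent{\bf The narrow-band limit.}
Since $\mathsf G\ge0$ and $\mathsf G_{00}\to1$, we have $\|\beta\|^2\le\mathsf G_{00}\tr G=O(\eps)$. By \eqref{approx}, also $\|\alpha\|^2-\|\beta\|^2=O(\eps)$. We may thus assume that
\[
\frac G{2\eps}\to S_G,\qquad\frac Z{2\eps}\to S_Z,\qquad-\frac{X+X^T}{2\eps}\to\Delta,\qquad\frac{\alpha+i\beta}{\sqrt{2\eps}}\to\bv,\qquad2\eps L_l\to\lambda_l\in[0,\infty].
\]
Put $S=S_G+S_Z$, $\mathbb J=\left[\begin{smallmatrix}0&\mathbb I\\-\mathbb I&0\end{smallmatrix}\right]$, and $E=2^{-1/2}\left[\begin{smallmatrix}\mathbb I\\-i\mathbb I\end{smallmatrix}\right]$. The columns of $E$ are an orthonormal basis of $\ker(i+\mathbb J)$, and $E^*(A-\mathbb J)E/\eps\to S+i\Delta$. Block inversion in the eigenspaces of $\mathbb J$ gives
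\[
\eps(i+\eps p+A)^{-1}\to E(p+S+i\Delta)^{-1}E^*\qquad(\Re p>0).
\]
Substituting in \eqref{state} and using \eqref{approx}, we obtain $\bv^T(p+S+i\Delta)^{-1}\bv=f_\tau(p)$.

\medskip\noindent{\bf The limit is admissible.}
Let $P$ be the projection on the coordinates with $0<\lambda_l<\infty$. By Lemma \ref{nogain} (i), we have $|Z_{ll'}|\le Z_{ll}\sqrt{L_l/L_{l'}}$ and $|G_{ll'}|\le G_{ll}\sqrt{C_l/C_{l'}}$. So $S_{ll'}=0$ whenever $L_l/L_{l'}$ tends to $0$ or $\infty$, and $PS=SP$. The matrix $P\Delta P$ is diagonal by \eqref{off}, and the bound on $\beta$ gives $\|\Im\bv\|^2\le\tr S$. Finally, Lemma \ref{nogain} gives
\[
|\alpha_l|\le L_l^{-1/2},\qquad|\alpha_l|L_l^{-1/2}\le\alpha_l^2+\mathsf G_{00}Z_{ll}=O(\eps),\qquad|\beta_l|\le\min\big(\mathsf G_{00}C_l^{-1/2},\,G_{ll}C_l^{1/2}\big).
\]
If $\Re\bv_l\ne0$, the first two inequalities show that $L_l$ is of exact order $1/\eps$. If $\Im\bv_l\ne0$, the third shows that $C_l$ is of exact order $1/\eps$, so $\lambda_l=0$. Hence $P\bv=\Re\bv$.

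By Proposition \ref{unique}, every $\lambda_l$ is finite and positive. After renumbering and reorienting the resonators, $S=S_*$ and $\bv=\bv_*$.

\medskip\noindent{\bf Condition (M1).}
We have $\mathsf G_{\mathcal{CC}}=O(\eps^2)$, which proves the statement on the capacitors. The $L_l$ have bounded ratios, so $\mathsf N_{\mathcal{CL}}\to\mathbb I$. With $u_0=0$ and $\iota_{\mathcal L}=0$, we can therefore choose bounded capacitor voltages that produce voltage $1$ across one inductor and $0$ across the others. The dissipation is $O(\eps^2)$, and Dirichlet's principle gives the statement on the inductors.

\medskip\noindent{\bf $S_G$ vanishes.}
Let $\nu_l=\lim\mathsf N_{0l}=w\sqrt{\lambda_ld_lR_l}\in(0,1]$. Lemma \ref{nogain} (ii) and $(S_Z)_{ll}\le d_l$ give
\[
\nu_l\le\nu_l^2+\lambda_ld_l=\nu_l^2\Big(1+\frac1{w^2R_l}\Big),
\]
so $\nu_l>2/\mu$. The numbers $\xi_l=\nu_l/d_l$ consequently satisfy $\xi_1>2\xi_2>4\xi_3>0$. Put $\Lambda=\diag(\lambda_l)$ and
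\[
\hat G=\lim\mathsf G_{\mathcal{CC}}/(4\eps^2)=\Lambda^{-1/2}S_G\Lambda^{-1/2}.
\]
Since $0\le S_G\le S_*$, the matrix $\hat G$ annihilates $\Lambda^{1/2}D^{-1}\bv_*=\xi$. It also satisfies $|\hat G_{ll'}|\le\hat G_{ll}$. Its first row gives $\hat G_{11}\xi_1\le\hat G_{11}(\xi_2+\xi_3)$, so the first row and column vanish. The second row then gives $\hat G_{22}\xi_2\le\hat G_{22}\xi_3$, so it vanishes too, and so does the third. Thus $S_G=0$ and
\[
\mathsf Z\to\mathsf Z_\infty:=\Lambda^{1/2}S_*\Lambda^{1/2}.
\]
The kernel of $\mathsf Z_\infty$ is spanned by the vector $\kappa=\Lambda^{-1/2}D^{-1}\bv_*$, whose entries are $\kappa_l=w^2R_l/\nu_l>0$.

\medskip\noindent{\bf Condition (M2).}
We work in the high state, which is connected because there is a proper tree and $\mathsf G_{00}>0$. Consider the terminals and the ends of the inductors, and assume that their effective resistances converge in $[0,\infty]$. Call two of these vertices equivalent if the limit is $0$. The terminals are not equivalent. The port and the three inductors form a graph with four edges on the equivalence classes.

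We claim that $\iota\in\mathbb R^3$ lies in $\ker\mathsf Z_\infty$ if and only if it extends, by some current on the port, to a circulation in this graph. If it does, the injected currents can be routed inside the classes with dissipation tending to $0$, so $\iota^T\mathsf Z\iota\to0$ by Thomson's principle. Conversely, suppose that $\iota^T\mathsf Z\iota\to0$. Inject $\iota$ with the port short-circuited, so that the port current tends to $\nu^T\iota$. The reduced conductances between different classes are bounded, and hence the indicator of a class extends to a potential with bounded dissipation. Pair this potential with the resistor currents. By the Cauchy--Schwarz inequality, the net current injected in the class tends to $0$. This proves the claim.

The circulations are thus the multiples of $(\nu^T\kappa,\kappa)$, which has no zero entry. So the four edges form a cycle, and the four entries have the same absolute value. It follows that $\nu$ is proportional to $R$ and that $\sum_l\nu_l=1$. Therefore $\nu=wR$, $\lambda_l=R_l/d_l$, and $\mathsf Z_\infty=\mathsf Z_*$.

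Choose $a$ and $b$ in the two classes without terminals, so that the cycle reads $+,a,b,-$. Moving the ends of the inductors to these representatives changes $\mathsf N_{0l}$ and $\mathsf Z$ by $o(1)$, again by the Cauchy--Schwarz inequality. So the conductance between the terminals tends to $1$, the potential drops along $+,a,b,-$ under a unit port voltage tend to the numbers $wR_l$ in some order, and the impedance matrix of these three pairs with the port short-circuited tends to $\mathsf Z_*$ in the same order. These are the data of the four-resistor network in (M2). They determine the reduced conductances continuously. Indeed, the reduced dissipation is $\mathsf G_{00}u_0^2+\phi^T\mathcal G^{-1}\phi$, where $\phi\in\mathbb R^2$ is the deviation of the potentials at $a,b$ from those induced by $u_0$, and $\mathcal G$ is the Green matrix of $a,b$ with the terminals grounded. This matrix is read from the impedance matrix and has an invertible limit. Hence (M2) holds for small $\eps$, which is the desired contradiction.

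\subsection{Proof of Proposition \ref{open}}

The function $1/(R_l\zeta_l)$ has the form $c_0s/(s^2+c_1s+c_2)$, with $c_0,c_1,c_2>0$. Suppose first that $\tilde q(0)\ge0$. Then $\tilde q=\tilde c_0(s+h)/(s^2+\tilde c_1s+\tilde c_2)$, with $\tilde c_m$ near $c_m$ and $h\ge0$ small, and
\[
\frac1{\tilde q}=\frac s{\tilde c_0}+\frac{\tilde c_1-h}{\tilde c_0}+\frac{\tilde c_2-h(\tilde c_1-h)}{\tilde c_0(s+h)}.
\]
This is the impedance of an inductor, a resistor, and a capacitor in series, with a further resistor across the capacitor if $h>0$. Adding $g$ in parallel gives a cell. If $\tilde q(0)<0$, apply the same argument to $\tilde q(1/s)-\tilde q(0)$ and to the constant $g+\tilde q(0)>0$. The substitution $s\mapsto1/s$ only exchanges inductors and capacitors. This proves (i).

The poles of $z_1+z_2+z_3$ are simple and nonreal. Grouping the partial fractions of $\tilde z$ in conjugate pairs gives functions $\tilde z_l$ that tend to $z_l$. Then $1/(R_l+\tilde z_l)-1/R_l$ tends to $1/(R_l\zeta_l)$, and (i) implies (ii). Part (iii) follows by applying (ii) to $\tilde z=1/(w+\tilde y)-1/w$.

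\subsection{Proof of Proposition \ref{yes}}

Let $w_0=\sum_{j\in I}w_j$. We have
\[
\Phi(s)=F(s)+\sum_{j\in\{1,\dots,k\}\setminus I}\big(w_j+y_j(s/T^{2j})\big),\qquad F(s):=w_0+y_0(s)+\sum_{j\in I}y_j(s/T^{2j}).
\]
Each term with $j\notin I$ is the admittance of three cells in series, so it suffices to realize $F$. Below, $R_l$, $\zeta_l$, and $z_l$ refer to the probe $y_0$, and all the estimates are uniform in $I$.

We use two facts about a rational function $f$ on a disc or an annulus, with no poles on the boundary. First, if $\Re f>0$ on the boundary, then $f$ has as many zeros as poles inside. Second, the coefficient of $s^{-m-1}$ at infinity in the sum of the principal parts of $f$ inside is the boundary integral $\frac1{2\pi i}\oint s^mf(s)\,ds$.

\medskip\noindent{\bf The cells of $y_0$.}
Choose a tame $K_0\ge1$, independent of $T$, such that $|y_0|\le w_0/4$ and $|z_l|\le R_l/4$ for $|s|\ge K_0$. On the disc $|s|\le K_0$, the function $F-w_0-y_0$ is analytic and $O(T^{-2})$. So $F$ has six poles, and hence six zeros, in this disc. The sum $\tilde z$ of the principal parts of $1/F$ in the disc is $O(T^{-2})$-close to $z_1+z_2+z_3$. Given $\delta>0$ with $1/\delta$ tame, Proposition \ref{open} (ii) and Lemma \ref{effective} show that, for a sufficiently large tame $T$, we have $\tilde z=\sum_l\tilde z_l$, where $R_l+\tilde z_l$ is the impedance of a cell and $|\tilde z_l-z_l|\le\delta/|s|$ for $|s|\ge K_0$. Put
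\[
Z'=\frac1F-(\rho+\tilde z_1)-(\rho+\tilde z_2).
\]
Then $\deg Z'=6|I|+2$ and $Z'(\infty)=R_3$. This function has two poles in the disc, and it equals $R_3+z_3+O(\delta+T^{-2})$ on the boundary. Hence it has two zeros in the disc, and the sum $\tilde q$ of the principal parts of $1/Z'$ there is $O(\delta+T^{-2})$-close to $1/(R_3\zeta_3)$. Let
\[
g=\frac1{R_3}-w_0=\frac{2\rho w_0^2}{1-2\rho w_0}\in(0,3\rho].
\]
We fix $\delta$, and then $T$, so that $g+\tilde q$ is the admittance of a cell and $\tilde q=O(1/|s|)$ for $|s|\ge K_0$. This is possible by Proposition \ref{open} (i) and Lemma \ref{effective}. The remainder $F'=1/Z'-g-\tilde q$ has degree $6|I|$ and satisfies $F'(\infty)=w_0$. By construction,
\begin{equation}\label{nest}
\frac1F=(\rho+\tilde z_1)+(\rho+\tilde z_2)+\frac1{(g+\tilde q)+F'} .
\end{equation}

\medskip\noindent{\bf The remaining cells.}
For $j\in I$, consider the annulus $T^{2j}/K<|s|<T^{2j}K$. It contains exactly six poles of $F$. The functions $\tilde z_1,\tilde z_2,\tilde q$ are analytic and $O(T^{-2})$ on its closure. On its boundary we have $F=w_0+y_j(s/T^{2j})+O(T^{-2})$, so $|F-w_0|\le w_0/4$, and both $F$ and $Z'$ have positive real part. Counting zeros and poles successively for $F$ and $Z'$, we find that $F'$ has six poles in the annulus. This accounts for all the poles of $F'$, and hence
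\[
F'(s)=w_0+\sum_{j\in I}\tilde y_j(s/T^{2j})=\sum_{j\in I}\big(w_j+\tilde y_j(s/T^{2j})\big),
\]
with $\tilde y_j$ real and strictly proper of degree six.

On the boundary of the annulus, $F'=F/(1-2\rho F)-g+O(T^{-2})$. Since $|F|\le2$ and $\rho\le1/8$, this differs from $w_0+y_j(s/T^{2j})$ by at most $20\rho$. Integrating in the variable $s/T^{2j}$ shows that $\tilde y_j$ is $40\rho K^{12}$-close to $y_j$. As $40\rho K^{12}=\delta_0$, the function $w_j+\tilde y_j$ is the admittance of three cells in series. Together with \eqref{nest}, this realizes $F$ with $3|I|+3$ cells.

\subsection{Proof of Lemma \ref{dichotomy}}

If $x\in\{a,b\}$, then $\mathcal E\setminus\mathcal A$ is empty. Otherwise let $\Sigma=\{+,a,b,-\}$. Let $c'$ be the effective conductance between $x$ and $\Sigma$, and let $p_t$ be the probability that the random walk from $x$ enters $\Sigma$ at $t$. Splitting a walk at its first visit to $x$, and reversing the initial part, shows that the walks from $t$ to $t'$ that visit $x$ and have no interior vertex in $\Sigma$ weigh $c'p_tp_{t'}$ in total. Consequently,
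\[
(p_a+p_b)\,\WW(\mathcal E\setminus\mathcal A)=c'p_+p_-(p_a+p_b)\le c'p_ap_-+c'p_+p_b\le g_{a-}+g_{+b}.
\]
Let $c_\pm$ be the reduced conductances between $x$ and $\pm$ on the set $\{+,x,-\}$, so that $c_++c_-=c(x)$. The crossings that visit $x$ and later $\{a,b\}$ weigh at most $c_+(p_a+p_b)$. By reversal, those that visit $\{a,b\}$ and later $x$ weigh at most $c_-(p_a+p_b)$. Hence $\WW(\mathcal E\cap\mathcal A)\le c(x)(p_a+p_b)$, and the lemma follows.

\subsection{Proof of Proposition \ref{no}}

Suppose that a network as in the statement has fewer than $r(6k+9)$ storage elements. We show that the instance is solvable.

\medskip\noindent{\bf Separation of the scales.}
Say that a storage element has {\it scale} $j\in\mathbb Z$ if its value lies in $(T^{-2j-1},T^{-2j+1}]$. Let $\mathcal N_j$ be the network obtained by putting the elements of scale less than $j$ in their high state, and those of scale greater than $j$ in their low state. At the real point $s=mT^{2j}$, $1\le m\le13$, the original network is a resistor network. Each deleted element has conductance at most $13/T$ there, and each contracted one has resistance at most $13/T$.

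Let $j=h(k+3)+j'$, with $0\le h<r$ and $-1\le j'\le k+1$. By \eqref{target}, up to an error $O(T^{-2})$,
\[
Y(mT^{2j})=\begin{cases}m/(m+1),&j'=-1,\\1+y_{j'}(m),&0\le j'\le k,\\1/(m+1),&j'=k+1.\end{cases}
\]
These numbers and their reciprocals are tame. By (R1) and (R2), the terminals of $\mathcal N_j$ are distinct and connected, and its admittance at $mT^{2j}$ is within $\eta/2+O(1/T)\le\eta$ of the displayed value. For $j'=-1$ and $j'=k+1$, the values at $m=1,2$ differ by $1/6>2\eta$, so some storage element has scale $j$. For $0\le j'\le k$, Theorem \ref{rigid}, applied after rescaling the frequency, shows that at least six have scale $j$.

By our assumption, there is an $h$ for which all these lower bounds are attained. We shift the labels so that its scales are $-1,\dots,k+1$. Then $\mathcal N_0,\dots,\mathcal N_k$ have six storage elements each, and they are marked with tolerance $\gamma$ for the parameters of $y_0,\dots,y_k$. Let $a_j,b_j$ be the vertices given by (M2).

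\medskip\noindent{\bf All the probes see the same resistors.}
Put the elements of negative scale in their high state and those of scale greater than $k$ in their low state. There remain $6k+6$ storage elements, so we may reduce the network to at most $V$ vertices and $V^2/2$ resistors. Now delete every resistor of conductance at most $V\gamma$. By (R1), condition (M2) still holds in each $\mathcal N_j$ with tolerance $\gamma+V^3\gamma/2\le e^2$. Since $1/R_l\ge w_j>e^2$, the vertices $a_j,b_j$ remain connected to the terminals.

Let $\Gamma_j$ be the graph formed by the resistors of $\mathcal N_j$ and the port. A simple path of the remaining resistors has conductance greater than $\gamma$. By (M1), the three capacitors of scale $j$ are therefore bridges when they are added to $\Gamma_j$, and the same is true of the three inductors. Contracting either triple only glues components of $\Gamma_j$ together in a tree-like way. Thus the biconnected block that contains the port is the same in the high and the low states of $\mathcal N_j$. The high state of $\mathcal N_j$ is the low state of $\mathcal N_{j+1}$, so this block is one and the same two-terminal network $\mathcal B$ for all $0\le j\le k$.

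The component of the terminals in the high state of $\mathcal N_j$ consists of $\mathcal B$ and of pieces that are attached to $\mathcal B$ at one vertex each. Attach to $\mathcal B$ disjoint copies of these pieces for all $j$, and remove the port. The pieces that come from other indices do not affect the reduced conductances on $+,a_j,b_j,-$. We obtain a single connected resistor network in which (M2) holds for all the pairs $a_j,b_j$, with tolerance $e^2$.

\medskip\noindent{\bf Extraction of a subset.}
Let $\mathcal A_j$ be the set of crossings of this network that visit $a_j$ or $b_j$. The four-resistor network in (M2) has conductance $1$, so the weight of all the crossings is within $6e^2$ of $1$. The complement of $\mathcal A_j$ has weight $g_{+-}$, and hence
\[
|\WW(\mathcal A_j)-w_j|\le7e^2\qquad(0\le j\le k).
\]
Let $1\le l\le k$, and let $\mathcal E_l\subset\mathcal A_l$ be the set of crossings that visit $a_l$. Condition (M2) gives $\WW(\mathcal A_l\setminus\mathcal E_l)\le g_{+b_l}\le e^2$ and $c(a_l)\le6w_l+3e^2\le7$. For every $0\le j\le k$, Lemma \ref{dichotomy} shows that one of $\WW(\mathcal E_l\cap\mathcal A_j)$ and $\WW(\mathcal E_l\setminus\mathcal A_j)$ is at most $\sqrt{14}\,e$. Since $8e^2\le e$, we obtain
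\begin{equation}\label{either}
\WW(\mathcal A_l\cap\mathcal A_j)\ \text{ is within $5e$ of $0$ or of $w_l$.}
\end{equation}

If $j\ge1$ and $j\ne l$, then \eqref{either} also holds with $w_j$ in place of $w_l$. The numbers $0,w_l,w_j$ are at least $1/W>10e$ apart, so $\WW(\mathcal A_l\cap\mathcal A_j)\le5e$. Let $\chi$ be the sum of the indicators of $\mathcal A_1,\dots,\mathcal A_k$. Since $\sum_{l=1}^kw_l=1$,
\[
\int|\chi-1|\,d\WW=2\int(\chi-1)_+\,d\WW-\int(\chi-1)\,d\WW\le5k(k-1)e+(7k+6)e^2\le(5k^2-4k)e .
\]
Therefore $\WW(\mathcal A_0)$ is within $(5k^2-4k)e$ of $\sum_{l=1}^k\WW(\mathcal A_l\cap\mathcal A_0)$. Let $I$ be the set of those $l$ for which the second alternative in \eqref{either} holds with $j=0$. Then
\[
\Big|w_0-\sum_{l\in I}w_l\Big|\le7e^2+(5k^2-4k)e+5ke\le6k^2e<\frac1W .
\]
The left-hand side is an integer multiple of $1/W$. It thus vanishes, and the instance is solvable.

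\subsection{Proof of Theorem \ref{main}}

Fix an integer $q\ge1/\theta$, and carry out the construction in Section \ref{construction} with $r=(6k+8)^q$. The function $Y$ in \eqref{target} is computed in polynomial time, and its degree is $n=(6k+8)^{q+1}$.

If the instance is solvable, we connect the network of Proposition \ref{yes} in series with an inductor and a capacitor to realize $\Psi$. The parallel connection of $r$ rescaled copies realizes $Y$, with $r(6k+8)=n$ storage elements and at most $9r(k+1)\le3n/2$ resistors. If the instance is unsolvable, Proposition \ref{no} gives $\st(Y)\ge n+r=n+n^{q/(q+1)}\ge n+n^{1-\theta}$.

\end{document}
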